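\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thrm}{Theorem}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{The Brun--Titchmarsh theorem at the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $q=x^{1/2}$ the generalised Riemann Hypothesis gives no useful bound for
$\pi(x;q,a)$, and for general moduli the best estimate has been Iwaniec's
$(C+o(1))x/(\phi(q)\log x)$ with $C=16/5$. We lower $C$ for every modulus. We
obtain $C<3.193$ in general, $C<3.131$ for squarefree $q$ and $C<3.115$ for
prime $q$, and the improvements persist for $q$ a little larger than $x^{1/2}$.
They come from a new bilinear estimate, which for squarefree moduli beyond
$x^{1/2}$ reaches the level $x^{3/4-\epsilon}$ in place of $x^{5/8}$ when one
variable has a suitable size.
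\end{abstract}
\maketitle

\section{Introduction}
For coprime $a$ and $q$, write $\pi(x;q,a)$ for the number of primes $p\le x$
with $p\equiv a\pmod q$, and put $\theta=\log q/\log x$. The Brun--Titchmarsh
problem asks for the least $C=C(\theta)$ such that
\begin{equation}\label{eq:BT}
\pi(x;q,a)\le\frac{(C+o(1))x}{\phi(q)\log x}
\end{equation}
uniformly in $a$. Montgomery and Vaughan \cite{MV} allow $C=2/(1-\theta)$, and
Maynard \cite{Maynard} reached $C=2$ for $\theta\le1/8$ by studying zeros of
Dirichlet $L$-functions near $1$.

The range $\theta<1/2$ is governed by these zeros. A zero-free half-plane has
now been obtained \cite{OpenAI}, and proofs of the generalised Riemann
Hypothesis (GRH) have been announced; see \cite{Liu}. GRH gives $C=1$ for every
$\theta<1/2$. At $\theta=1/2$, however, its error term exceeds the main term.
It is this range that we study, and we use no information about zeros.

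Sieve methods also meet a barrier at $\theta=1/2$. Work of Motohashi
\cite{Motohashi}, Iwaniec \cite{Iwaniec} and Baker \cite{Baker} gives
$C=4/(2-\theta)$ for $\theta<1/2$, which tends to $8/3$. For
$1/2\le\theta\le2/3$ the best value for general moduli has been
\begin{equation}\label{eq:Iw}
C=\frac{8}{6-7\theta},
\end{equation}
proved by Iwaniec \cite{Iwaniec} in 1982 using Weil's bound. This is $16/5$ at
$\theta=1/2$.

For prime moduli Xi and Zheng \cite{XZ1} improved \eqref{eq:Iw} when
$1/2<\theta<4/7$, though not at $\theta=1/2$. The closest work to ours is their
sequel \cite{XZ2}. It treats prime $q$ very near $x^{1/2}$ by applying a
shifting argument to a sum of Kloosterman sums, with an input from
$\ell$-adic cohomology due to Kowalski, Michel and Sawin. Their constant at
$\theta=1/2$ is, as we recall it, about $3.178$. Nothing below depends on this
figure.

We improve \eqref{eq:Iw} near $\theta=1/2$ for all moduli. We begin as Iwaniec
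does, with the linear sieve and Cauchy's inequality. We then estimate the
resulting variance \emph{without} applying Poisson summation to the smooth
variable. This gives incomplete Kloosterman sums that are too short for Weil's
bound, but there are many of them and we need only a small saving. We obtain it
on average by the shift of Vinogradov and Burgess, in the form used by
Friedlander and Iwaniec \cite{FI}.

We fall well short of the natural targets $C=2$ and $C=8/3$ at $\theta=1/2$,
and our range of $\theta$ is narrow. Theorem \ref{thrm:Level} below reaches the
level $x^{3/4}$ that corresponds to $8/3$, but only for some of the sums that
the sieve produces.

\section{Notation}
Throughout, $q$ is large, $(a,q)=1$ and $q\le x\le q^2$. We write
$e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$, and $\overline n$ is the inverse of $n$
to the relevant modulus. A star restricts a sum to reduced residues, and
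$m\sim M$ means $M<m\le2M$. The Kloosterman sum and Weil's bound are
\[
S(u,v;q)=\sideset{}{^*}\sum_{y\bmod q}e_q(uy+v\overline y),\qquad
|S(u,v;q)|\le\tau(q)(u,v,q)^{1/2}q^{1/2}.
\]
We often use $\sum_{1\le r\le R}(r,q)\le R\tau(q)$.

We fix a smooth, compactly supported $f:\mathbb R\to\mathbb R$, with Fourier
transform $\hat f(t)=\int f(u)e(-tu)\,du$. We put $X=x/q$, and for $(d,q)=1$ we
define
\[
\Delta(d)=\sum_{\substack{l\in\mathbb Z\\ dl\equiv a\ (q)}}
f\Big(\frac{dl}{x}\Big)-\hat f(0)\frac Xd .
\]
The number $\kappa>0$ is sufficiently small in terms of the fixed parameters
$\epsilon$ and $s$, and $U\lesssim V$ means $U\ll x^{O(\kappa)}V$. Implied
constants may depend on $f,\epsilon,s$ and $\kappa$, except that the one in
$O(\kappa)$ does not depend on $\kappa$.

\section{Main Results}
\begin{thrm}\label{thrm:All}
For every modulus $q$ with $1/2\le\theta\le216/431$, the bound \eqref{eq:BT}
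holds with
\[
C=\frac{324}{351-499\theta}.
\]
At $\theta=1/2$ this is $648/203=3.1921\ldots$.
\end{thrm}

\begin{thrm}\label{thrm:Squarefree}
For squarefree $q$ with $1/2\le\theta\le24/47$, the bound \eqref{eq:BT} holds
with
\[
C=\frac{36}{39-55\theta}.
\]
At $\theta=1/2$ this is $72/23=3.1304\ldots$.
\end{thrm}

In each theorem $C$ is smaller than \eqref{eq:Iw}, except at the right-hand
endpoint, where the two agree.

\begin{thrm}\label{thrm:Prime}
For every $\epsilon>0$ there is a $\delta>0$ such that, for all large primes
$q$ and $q^{2-\delta}\le x\le q^2$,
\[
\pi(x;q,a)\le\Big(\frac{408}{131}+\epsilon\Big)\frac{x}{\phi(q)\log x}.
\]
Here $408/131=3.1145\ldots$.
\end{thrm}

For $M,N\ge1/2$ and complex numbers $|\alpha_m|,|\beta_n|\le1$ supported on
integers coprime to $q$, we put
\[
\mathcal S(M,N)=\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\Delta(mn).
\]

\begin{thrm}\label{thrm:Level}
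For every $\epsilon>0$ there are $\eta,\delta>0$ such that
$\mathcal S(M,N)\ll x^{1-\delta}/q$ whenever $q$ is squarefree and
\[
q^{2-\eta}\le x\le q^2,\qquad q^{1-2\eta}\le M\le xq^{-1-\eta},\qquad
N\le q^{1/2-\epsilon}.
\]
\end{thrm}

For these $M$, Weil's bound allows only $N<q^{1/4+O(\eta)}$. All four theorems
are consequences of the next proposition, whose case (A) is Iwaniec's estimate.

\begin{prpstn}\label{prpstn:Main}
Fix $\epsilon>0$ small and an integer $s\ge2$. There is a $\delta>0$ such that
\[
\mathcal S(M,N)\ll x^{1-\delta}/q
\]
whenever $M\le x^{1-\epsilon}/q$ and one of the following holds.
\begin{itemize}
\item[(A)] $MN^2\le x^{2-\epsilon}q^{-5/2}$.
\item[(B)] $N^2\le x^{3-\epsilon}M^{2s-4}q^{-2s-1-\lambda}$, where either
$(s,\lambda)=(3,13/27)$, or $q$ is squarefree and $\lambda=1/s$.
\item[(C)] $q$ is prime, $x\ge q^{2-\epsilon}$, $M\le xq^{-107/102}$ and
$N\le q^{29/102-\epsilon}$.
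\end{itemize}
\end{prpstn}

We first deduce the theorems. Choose $f\ge0$ with $f\ge1$ on $[0,1]$ and
$\hat f(0)\le1+\epsilon$. Let $M_0,N_0$ be positive powers of $x$, with
$D=M_0N_0\le x$. We sift the integers $n\equiv a\pmod q$, weighted by $f(n/x)$,
by the primes $p<z=D^{1/3}$ not dividing $q$. Iwaniec's linear sieve with
bilinear remainder \cite[Theorem 1]{IwaniecSieve} bounds the sifted sum by
\[
\Big(\frac{2e^\gamma}{3}+O(\epsilon)\Big)\hat f(0)X
\prod_{p<z,\ p\nmid q}\Big(1-\frac1p\Big)
\]
plus $O_\epsilon(1)$ sums
$\sum_{m\le M_0}\sum_{n\le N_0}\alpha_m\beta_n\Delta(mn)$, with coefficients as
above. Suppose Proposition \ref{prpstn:Main} applies for all $M\le M_0$ and
$N\le N_0$. Then a dyadic decomposition and Mertens' theorem give
\begin{equation}\label{eq:Sieve}
\pi(x;q,a)\le\frac{(2+O(\epsilon))x}{\phi(q)\log D},
\end{equation}
with an absolute implied constant. We always take $M_0=x^{1-\epsilon}/q$.

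For Theorems \ref{thrm:All} and \ref{thrm:Squarefree} take $s=3$. If both (A)
and (B) fail, then
\[
N^6>\big(x^{2-\epsilon}q^{-5/2}M^{-1}\big)^2\,x^{3-\epsilon}M^2q^{-7-\lambda}
=x^{7-3\epsilon}q^{-12-\lambda}.
\]
So we may take $N_0=x^{7/6-\epsilon}q^{-2-\lambda/6}$, and \eqref{eq:Sieve}
gives
\[
C=\frac{12}{13-(18+\lambda)\theta}.
\]
The two theorems are the cases $\lambda=13/27$ and $\lambda=1/3$.

For the remaining deductions, and for the rest of the paper, we put
\begin{equation}\label{eq:Parameters}
J=\frac XM,\qquad R=\frac qM,\qquad H=\frac NJ,\qquad L=\frac{x}{MN}=\frac qH.
\end{equation}
If $M\le x^{1-\epsilon}/q$ then $R\ge J\ge x^\epsilon$. Conditions (A) and (B)
become
\begin{align}
N^2q^{1/2}&\le x^{-\epsilon}XJ,\label{eq:A}\\
N^2R^{2s-1}q^\lambda&\le x^{-\epsilon}qJ^3.\label{eq:B}
\end{align}

For Theorem \ref{thrm:Prime} let $x\ge q^{2-\epsilon}$ and
$N_0=q^{29/102-4\epsilon}$. If $J\ge q^{5/102}$, then (C) holds. Otherwise,
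since $R\le Jq^\epsilon$,
\[
\frac{N^2R^5q^{1/3}}{qJ^3}\le q^{(58+10-68)/102-3\epsilon}\le x^{-\epsilon},
\]
so (B) holds with $s=3$. As $\log D/\log x=131/204+O(\epsilon)$, the theorem
follows from \eqref{eq:Sieve}.

For Theorem \ref{thrm:Level} take $s>1/\epsilon$ and $\eta=\epsilon/(8s)$. Then
$J\ge q^\eta$ and $R\le q^{2\eta}$, so
$N^2R^{2s-1}q^{1/s}\le q^{1-\epsilon/2}$. Thus case (B) applies with $\eta/2$
in place of $\epsilon$.

\section{Case 1: Small $M$}
We first make a reduction common to all cases, and then treat (A) and (C).

\subsection{A Twisted Variance}
By Poisson summation
\[
\Delta(d)=\frac Xd\sum_{h\ne0}\hat f\Big(\frac{hX}{d}\Big)e_q(ah\overline d).
\]
If $H<x^{-\kappa}$, every $\Delta(mn)$ is negligible. We therefore assume
\begin{equation}\label{eq:H}
H\ge x^{-\kappa},\qquad\text{so that}\qquad J\lesssim N,\quad L\lesssim q.
\end{equation}
Each of (A), (B) and (C) implies $N^2\le qJ$, that is, $HN\le q$.

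For $y\bmod q$ and $\xi\in[M/2,3M]$ put $E(y,\xi)=F(y,\xi)-F_0(\xi)$, where
\[
F(y,\xi)=\sum_{n\sim N}\beta_n\sum_{nl\equiv y\ (q)}f\Big(\frac{\xi nl}{x}\Big),
\qquad F_0(\xi)=\hat f(0)\frac X\xi\sum_{n\sim N}\frac{\beta_n}{n}\ll J.
\]
Let $g\ge0$ be smooth and supported on $[1/2,3]$, with $g\ge1$ on $[1,2]$. By
Cauchy's inequality
\begin{equation}\label{eq:Cauchy}
|\mathcal S(M,N)|^2\ll MV,\qquad
V=\sum_{(m,q)=1}g\Big(\frac mM\Big)|E(a\overline m,m)|^2.
\end{equation}
We apply Poisson summation to each class $m\equiv a\overline y\pmod q$. This
gives
\[
V=\frac1q\sum_{r\in\mathbb Z}\int g\Big(\frac\xi M\Big)e_q(-r\xi)T_r(\xi)\,d\xi,
\qquad T_r(\xi)=\sideset{}{^*}\sum_{y\bmod q}|E(y,\xi)|^2e_q(ar\overline y).
\]
The $k$-th derivative of $T_r$ is $O_k(x^{O(1)}M^{-k})$, with the exponent
$O(1)$ independent of $k$. So the terms with $|r|>x^\kappa R$ are negligible.
Hence, for some $\xi$ which we now fix and omit from the notation,
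\begin{equation}\label{eq:V}
V\ll1+\frac{T_0}{R}+V_1,\qquad
V_1=\frac1R\Big|\sum_{0<|r|\le x^\kappa R}e_q(-r\xi)T_r\Big|.
\end{equation}
From now on sums over $r$ are over $0<|r|\le x^\kappa R$.

By Poisson summation in $l$ we have, with a negligible error,
\begin{equation}\label{eq:Dual}
E(y)=\sum_{n\sim N}\ \sum_{0<|h|\le x^\kappa H}c(h,n)e_q(hy\overline n),
\qquad c(h,n)\ll H^{-1}.
\end{equation}
By the divisor bound and $HN\le q$, the congruence
$h_1n_2\equiv h_2n_1\pmod q$ has $\lesssim HN$ solutions. Extending $T_0$ to
all $y\bmod q$, we find
\begin{equation}\label{eq:T0}
T_0/R\lesssim qH^{-2}\cdot HN/R=X.
\end{equation}
It remains to show that $V_1$ is smaller than $XJ$ by a power of $x$.

\subsection{Weil's Bound}
By \eqref{eq:Dual},
\begin{equation}\label{eq:Kloosterman}
V_1\ll1+\frac{1}{RH^2}\sum_{h_1,h_2,n_1,n_2}
\Big|\sum_re_q(-r\xi)S(h_1\overline{n_1}-h_2\overline{n_2},ar;q)\Big|.
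\end{equation}
Weil's bound and \eqref{eq:A} show that in case (A)
\begin{equation}\label{eq:CaseA}
V_1\lesssim N^2q^{1/2}\le x^{-\epsilon}XJ.
\end{equation}

\subsection{Prime Moduli}
In case (C) we also use cancellation in the sum over $r$, as Xi and Zheng
\cite{XZ1} do. We need the following result \cite[Proposition 3.2]{FGKM}. If
$q$ is prime and $r_1,\dots,r_k$ are non-zero residues, one of which occurs an
odd number of times, then
\[
\sideset{}{^*}\sum_{y\bmod q}\ \prod_{i=1}^k\frac{S(y,r_i;q)}{q^{1/2}}
\ll_kq^{1/2}.
\]
By \eqref{eq:H} we have $R\le Jq^\epsilon\lesssim Nq^\epsilon$, and so
$x^\kappa R<q/2$. Thus
\begin{equation}\label{eq:Twenty}
\sideset{}{^*}\sum_{y\bmod q}
\Big|\frac{1}{Rq^{1/2}}\sum_re_q(-r\xi)S(y,ar;q)\Big|^{20}
\lesssim qR^{-10}+q^{1/2}.
\end{equation}

In \eqref{eq:Kloosterman} put $y=h_1\overline{n_1}-h_2\overline{n_2}$. The
quadruples with $y\equiv0$ contribute $\lesssim N/H=J$, since
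$S(0,ar;q)=-1$. Those with $(n_1,n_2)>J$ contribute $\lesssim N^2q^{1/2}/J$.

Let $\nu(y)$ count the other quadruples giving $y$, so that
$\sum\nu(y)\lesssim H^2N^2$. Each has $y\equiv k\overline n$, where
$k=h_1n_2-h_2n_1\ne0$ and $n=n_1n_2$. A pair $(k,n)$ arises $\lesssim1$ times,
because $n_1,n_2$ and $k$ determine $h_1$ modulo $n_1/(n_1,n_2)\ge H$. Counting
solutions of $kn'\equiv k'n\pmod q$ by the divisor bound gives
\[
\sum_y\nu(y)^2\lesssim HN^3\Big(1+\frac{HN^3}{q}\Big)
=(HN)^4\Big(\frac{J^3}{N^4}+\frac{J^2}{q}\Big).
\]
By H\"older's inequality, \eqref{eq:Twenty} and $R\ge J$,
\[
V_1\lesssim J+\frac{N^2q^{1/2}}{J}+N^2q^{1/2}
\Big(\frac{J^3}{N^4}+\frac{J^2}{q}\Big)^{1/20}
\Big(\frac{q}{J^{10}}+q^{1/2}\Big)^{1/20}.
\]
After division by $qJ$, the twentieth power of the last term is
\[
\frac{N^{36}}{q^9J^{27}}+\frac{N^{36}}{q^{19/2}J^{17}}
+\frac{N^{40}}{q^{10}J^{28}}+\frac{N^{40}}{q^{21/2}J^{18}}.
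\]
At $N=q^{29/102}$ and $J=q^{5/102}$ these four terms are $q^{-9/102}$,
$q^{-10/102}$, $1$ and $q^{-1/102}$, while $N^2q^{-1/2}J^{-2}=q^{-3/102}$. In
case (C) we have $N\le q^{29/102-\epsilon}$, $J\ge q^{5/102}$ and
$X\ge q^{1-\epsilon}$. Therefore
\begin{equation}\label{eq:CaseC}
V_1\lesssim q^{1-9\epsilon/5}J\le x^{-2\epsilon/5}XJ.
\end{equation}

\section{Case 2: Large $M$}
We now assume (B). We use the following lemma, which is proved in the next
section.

\begin{lmm}\label{lmm:Count}
Let $(s,\lambda)$ be as in \textup{(B)} and let $B=\lceil q^\lambda\rceil$.
There are $\lesssim B^{2s}$ choices of $z\bmod q$ and integers
$1\le b_1,\dots,b_{2s}\le B$ with all $(z+b_i,q)=1$ and
\[
\sum_{i\le s}\overline{z+b_i}\equiv\sum_{i>s}\overline{z+b_i}\pmod q.
\]
\end{lmm}

Put $W=L/(Nq^\lambda)=qJ/(N^2q^\lambda)$. We record three consequences of
\eqref{eq:B}:
\begin{equation}\label{eq:Three}
W\ge1,\qquad Nq^{1/2}\le x^{-\epsilon/2}X,\qquad RJ\lesssim q^\lambda.
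\end{equation}
The first holds because $R^{2s-1}\ge J^2$. The second holds because
$J^3/R^{2s-1}\le(J/R)^2=(X/q)^2$. For the third, we insert $J\lesssim N$ and
$J\le R$ in \eqref{eq:B}. Since $\lambda\ge1/s$, this gives
$R^{2s-2}\lesssim q^{1-\lambda}\le q^{\lambda(s-1)}$, and hence
$RJ\le R^2\lesssim q^\lambda$.

\subsection{Opening the Square}
In place of \eqref{eq:Dual} we expand $|F-F_0|^2$ directly. The term $|F_0|^2$
gives a Ramanujan sum, and contributes $\ll J^2(r,q)$ to $T_r$. In the two
cross terms we complete the sum over $l$, which has length $\lesssim q$. By
Weil's bound they contribute $\lesssim JNq^{1/2}(r,q)^{1/2}$. Using
\eqref{eq:H} and \eqref{eq:Three}, we obtain
\begin{equation}\label{eq:U}
V_1\lesssim x^{-\epsilon/2}XJ+\frac1R\sum_r|U_r|,
\end{equation}
where
\[
U_r=\sum_{n_1,n_2\sim N}\beta_{n_1}\overline{\beta}_{n_2}
\sum_{\substack{n_1l_1\equiv n_2l_2\ (q)\\(l_1,q)=1}}
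f\Big(\frac{\xi n_1l_1}{x}\Big)f\Big(\frac{\xi n_2l_2}{x}\Big)
e_q(ar\overline{n_1l_1}).
\]

\subsection{The Shift}
The congruence $n_1l_1\equiv n_2l_2$ is preserved by
\[
(l_1,l_2)\longmapsto(l_1+n_2wb,\ l_2+n_1wb).
\]
We average over $1\le b\le B$ and over the integers $1\le w\le W$ coprime to
$q$. There are $\gtrsim W$ such $w$, since their number is at least
$\max(1,W\phi(q)/q-\tau(q))$. After the shift the exponential is
$e_q(A\,\overline{z+b})$, where
\begin{equation}\label{eq:Az}
A\equiv ar\,\overline{n_1n_2w},\qquad z\equiv l_1\overline{n_2w}\pmod q,
\end{equation}
and the coprimality condition is $(z+b,q)=1$.

The quadruples $(n_1,n_2,l_1,l_2)$ which now occur lie in the set $\mathcal Q$
defined by
\[
n_i\sim N,\qquad(n_i,q)=1,\qquad l_i\ll L,\qquad n_1l_1\equiv n_2l_2\pmod q.
\]
The products $n_il_i$ are $O(qJ)$, so by the divisor bound there are
$\lesssim qJ^2$ elements with $l_1l_2\ne0$. If $l_1l_2=0$ then $q$ divides both
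$l_i$, which gives $\lesssim N^2\le qJ$ further elements. Thus
$\#\mathcal Q\lesssim qJ^2$.

The product of the two values of $f$ has bounded size and variation as a
function of $b$. We remove it by partial summation, using
\[
\max_{B'\le B}\Big|\sum_{b\le B'}c_b\Big|
\le\int_0^1\min(B,\|t\|^{-1})\Big|\sum_{b\le B}c_be(tb)\Big|\,dt.
\]
It follows that for some real $t$
\begin{equation}\label{eq:Shifted}
\sum_r|U_r|\lesssim\frac{1}{WB}\sum_{A,z\bmod q}\nu(A,z)|\Phi(A,z)|,
\end{equation}
where
\[
\Phi(A,z)=\sum_{\substack{b\le B\\(z+b,q)=1}}e(tb)\,e_q(A\,\overline{z+b})
\]
and $\nu(A,z)$ counts the choices of $r$, $w$ and an element of $\mathcal Q$
that satisfy \eqref{eq:Az}.

\subsection{Multiplicities}
Put $Z=RWqJ^2$. We claim that
\begin{equation}\label{eq:Nu}
\sum_{A,z}\nu(A,z)\lesssim Z,\qquad\sum_{A,z}\nu(A,z)^2\lesssim Z.
\end{equation}
The first bound is immediate. The second sum counts pairs of choices, one
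marked with primes, that give the same $(A,z)$. Fix the unprimed element of
$\mathcal Q$, together with $w$ and $r'$. This can be done in $\lesssim Z$
ways. The condition $A\equiv A'$ reads
\[
rn_1'n_2'w'\equiv r'n_1n_2w\pmod q.
\]
By \eqref{eq:Three}, the left side is a non-zero integer of size
\[
\lesssim RN^2W=q^{1-\lambda}RJ\lesssim q.
\]
So it has $\lesssim1$ possible values, and by the divisor bound so do
$r,n_1',n_2'$ and $w'$. The condition $z\equiv z'$ then determines $l_1'$
modulo $q$, and this determines $l_2'$ modulo $q$. Since $L\lesssim q$, the
claim follows.

By orthogonality in $A$ and Lemma \ref{lmm:Count},
\[
\sum_{A,z}|\Phi(A,z)|^{2s}\lesssim qB^{2s}.
\]
H\"older's inequality and \eqref{eq:Nu} now give
\[
\sum\nu|\Phi|\le\Big(\sum\nu\Big)^{1-1/s}\Big(\sum\nu^2\Big)^{1/(2s)}
\Big(\sum|\Phi|^{2s}\Big)^{1/(2s)}\lesssim ZB\Big(\frac qZ\Big)^{1/(2s)}.
\]
We insert this in \eqref{eq:Shifted} and use $qJ^2=XJR$. This gives
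\[
\frac1R\sum_r|U_r|\lesssim\frac{qJ^2}{(RWJ^2)^{1/(2s)}}
=XJ\Big(\frac{N^2R^{2s-1}q^\lambda}{qJ^3}\Big)^{1/(2s)}.
\]
By \eqref{eq:B} and \eqref{eq:U}, in case (B) we have
\begin{equation}\label{eq:CaseB}
V_1\lesssim x^{-\epsilon/(2s)}XJ.
\end{equation}

\section{Mean Value Estimates}
We now prove Lemma \ref{lmm:Count}. Let $\pm$ stand for $+$ when $i\le s$ and
for $-$ when $i>s$. For $\mathbf b=(b_1,\dots,b_{2s})$ the congruence of the
lemma is $P(z)\equiv0\pmod q$, where
\[
P(z)=\sum_i\pm\prod_{j\ne i}(z+b_j)
\]
has degree less than $2s$.

\subsection{Squarefree Moduli}
Here the argument is the familiar one from Burgess' method. There are $O(B^s)$
tuples $\mathbf b$ in which every entry is repeated, and they give
$\ll qB^s\le B^{2s}$ solutions. For any other tuple there is an $i$ with
$d_i=\prod_{j\ne i}(b_j-b_i)\ne0$. Since $P(-b_i)=\pm d_i$, the polynomial $P$
has fewer than $2s$ roots modulo each prime not dividing $d_i$. Thus it has
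$\lesssim(d_i,q)$ roots modulo $q$. Finally,
\[
\sum_{\mathbf b:\,d_i\ne0}(d_i,q)
\le B\Big(\sum_{0<|d|<B}(d,q)\Big)^{2s-1}\lesssim B^{2s}.
\]

\subsection{An Exponential Sum}
For general moduli the multiple roots of $P$ cause difficulty, as they do in
Burgess' work on sixth moments \cite{Burgess}. We will count them with the
next lemma. Let $\sigma$ be the multiplicative function given by
\[
\sigma(p)=p^{1/2},\qquad
\sigma(p^j)=p^{\lceil j/2\rceil+\lfloor j/4\rfloor}\quad(j\ge2).
\]
Then $\sigma(k)\le k$, and $\sigma(k)\le\sigma(d)$ if $k\mid d$.

\begin{lmm}\label{lmm:Singular}
Let $d\mid q$ and $z\in\mathbb Z$, and write $u_i=\overline{z+b_i}$. The number
of $1\le b_1,\dots,b_6\le B$ with all $(z+b_i,d)=1$ and
\[
u_1+u_2+u_3\equiv u_4+u_5+u_6,\qquad
u_1^2+u_2^2+u_3^2\equiv u_4^2+u_5^2+u_6^2\pmod d
\]
is $\lesssim B^6d^{-2}+\sigma(d)^2B^2$.
\end{lmm}

\begin{proof}
We first show that if $(\alpha,\beta,p)=1$, then for every $\gamma$
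\begin{equation}\label{eq:Complete}
\sideset{}{^*}\sum_{v\bmod p^j}
e_{p^j}(\alpha\overline v+\beta\overline v^2+\gamma v)\ll\sigma(p^j).
\end{equation}
For $j=1$ this is Weil's bound for rational functions. For $j\ge2$ put
$i=\lfloor j/2\rfloor$. Replacing $v$ by $v+p^{j-i}y$ and averaging over $y$
leaves only those $v$ with
\[
\psi(v)=\gamma v^3-\alpha v-2\beta\equiv0\pmod{p^i}.
\]
So it is enough to show that $\psi$ has $O(p^{\lfloor i/2\rfloor})$ unit roots
modulo $p^i$.

Suppose $p>3$. Then $\psi$ is non-zero modulo $p$, and since it has no $v^2$
term it has no unit root of multiplicity three. By Hensel's lemma, in each of
at most three classes modulo $p$ the congruence is equivalent to a monic one of
degree at most two. This has $O(p^{\lfloor i/2\rfloor})$ solutions.

For $p=2$ the same argument applies after dividing $\psi$ by $2$ if necessary.
For $p=3$ a triple root $v_0$ can occur, and then $3\nmid\gamma v_0$. The
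coefficients of $y^3$ and $y^2$ in $\psi(v_0+3y)$ are $27\gamma$ and
$27\gamma v_0$. After we remove the largest power of $3$ dividing it, which is
at most $27$, this polynomial has no triple root modulo $3$. We then argue as
before. This proves \eqref{eq:Complete}.

By orthogonality, the number to be estimated is
\[
\frac{1}{d^2}\sum_{k\mid d}\
\sum_{\substack{\alpha,\beta\bmod k\\(\alpha,\beta,k)=1}}|G_k(\alpha,\beta)|^6,
\qquad G_k(\alpha,\beta)=\sum_{\substack{b\le B\\(z+b,d)=1}}
e_k\big(\alpha\,\overline{z+b}+\beta\,\overline{z+b}^{\,2}\big).
\]
We remove by M\"obius inversion the condition of coprimality to the primes
dividing $d$ but not $k$, and then complete the sum. For
$(\alpha,\beta,k)=1$, the bound \eqref{eq:Complete} gives
\[
G_k(\alpha,\beta)\lesssim(1+B/k)\sigma(k).
\]

The sum of $|G_k|^4$ over all $\alpha,\beta\bmod k$ is $k^2$ times the number
of solutions of
\[
u_1+u_2\equiv u_3+u_4,\qquad u_1^2+u_2^2\equiv u_3^2+u_4^2\pmod k.
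\]
These imply $2(u_1-u_3)(u_1-u_4)\equiv0$, and so
$k\mid2(b_1-b_3)(b_1-b_4)$. This leaves $\lesssim B(B+B^2/k)$ choices of
$b_1,b_3,b_4$, which determine $b_2$ modulo $k$. Hence
$\sum|G_k|^4\lesssim k^2B^2(1+B/k)^2$. The required number is therefore
\[
\lesssim\frac{1}{d^2}\sum_{k\mid d}\sigma(k)^2k^2B^2\Big(1+\frac Bk\Big)^4
\lesssim\sigma(d)^2B^2+\frac{B^6}{d^2}.\qedhere
\]
\end{proof}

\subsection{General Moduli}
Let $s=3$ and $B=\lceil q^{13/27}\rceil$. To each solution $(z,\mathbf b)$ and
each $p^k\|q$ we attach an exponent $j$ as follows.
\begin{itemize}
\item If $k=1$, then $j=1$ when $p$ divides every coefficient of $P$, and
$j=0$ otherwise.
\item If $k\ge2$, then $j=\min(v_p(P'(z)),\lceil k/2\rceil)$.
\end{itemize}
In all cases $P(z)\equiv P'(z)\equiv0\pmod{p^j}$. Put $d=\prod p^j$, and let
$c$ be the product of the primes with $k=j=1$. There are at most $\tau(q)$
values of $d$, so we may fix one.

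Suppose first that $c\ge q^{1/3}$. If $p\mid c$ and $p>3$, uniqueness of
partial fractions shows that $(b_4,b_5,b_6)$ is a permutation of
$(b_1,b_2,b_3)$ modulo $p$. Allowing all $z\bmod q$, the number of solutions is
\[
\lesssim qB^3(1+B/c)^3\ll B^6.
\]

Now suppose that $c<q^{1/3}$. We claim that, given $\mathbf b$ and
$z\bmod p^j$, there are at most $5p^{\min(j,k-j)}$ choices of $z\bmod p^k$.
This is clear if $k=1$ or $j=\lceil k/2\rceil$. Otherwise $2j<k$. If $z_0$ is
one choice, then
\[
P(z_0+p^jy)=p^{2j}P_1(y)
\]
for an integer polynomial $P_1$. Every choice corresponds to a root $y$ of
$P_1$ modulo $p^{k-2j}$ with $p\nmid P_1'(y)$. By Hensel's lemma there are at
most five such roots, and each gives $p^j$ values of $y\bmod p^{k-j}$. This
proves the claim.

Thus $\mathbf b$ and $z\bmod d$ leave $\lesssim(d,q/d)$ choices of $z\bmod q$.
The congruences $P(z)\equiv P'(z)\equiv0\pmod d$ say that
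$\sum\pm(z+b_i)^{-1}$ and its derivative vanish modulo $d$, which is the system
in Lemma \ref{lmm:Singular}. The number of solutions is therefore
\[
\lesssim(d,q/d)\,d\,\big(B^6d^{-2}+\sigma(d)^2B^2\big)\le B^6+q\sigma(d)^2B^2.
\]

If $k\ge2$ and $j\le\lceil k/2\rceil$, then $\sigma(p^j)^2\le p^{8k/9}$. This
is clear for $j\le1$. For $j\ge2$ we have $k\ge2j-1$. The exponent of $p$ in
$\sigma(p^j)^2$ is $2,4,6,8,8$ for $j=2,\dots,6$, and is at most $3j/2+1$ for
$j\ge7$. In each case it is at most $8(2j-1)/9$. Consequently
\[
q\sigma(d)^2\le qc(q/c)^{8/9}\le q^{52/27}\le B^4,
\]
and Lemma \ref{lmm:Count} follows.

\section{Proof of Proposition \ref{prpstn:Main}}
By \eqref{eq:CaseA}, \eqref{eq:CaseC} and \eqref{eq:CaseB}, in each of the
three cases
\[
V_1\lesssim x^{-\epsilon/(2s)}XJ.
\]
Since $J\ge x^\epsilon$, the estimates \eqref{eq:V} and \eqref{eq:T0} give the
same bound for $V$. As $MJ=X$, it follows from \eqref{eq:Cauchy} that
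\[
|\mathcal S(M,N)|^2\lesssim x^{-\epsilon/(2s)}X^2.
\]
Taking $\kappa$ small enough proves the proposition with
$\delta=\epsilon/(5s)$.\qed

\begin{thebibliography}{99}
\bibitem{Baker} {\sc Baker, R.~C.} The Brun--Titchmarsh theorem.
{\em J. Number Theory 56} (1996), 343--365.

\bibitem{Burgess} {\sc Burgess, D.~A.} The character sum estimate with $r=3$.
{\em J. London Math. Soc. (2) 33} (1986), 219--226.

\bibitem{FGKM} {\sc Fouvry, \'E., Ganguly, S., Kowalski, E., and Michel, P.}
Gaussian distribution for the divisor function and Hecke eigenvalues in
arithmetic progressions. {\em Comment. Math. Helv. 89} (2014), 979--1014.

\bibitem{FI} {\sc Friedlander, J., and Iwaniec, H.} Incomplete Kloosterman sums
and a divisor problem. {\em Ann. of Math. (2) 121} (1985), 319--350.

\bibitem{IwaniecSieve} {\sc Iwaniec, H.} A new form of the error term in the
linear sieve. {\em Acta Arith. 37} (1980), 307--320.

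\bibitem{Iwaniec} {\sc Iwaniec, H.} On the Brun--Titchmarsh theorem.
{\em J. Math. Soc. Japan 34} (1982), 95--123.

\bibitem{Liu} {\sc Liu, B.} Two alternative proofs of Artin holomorphy and the
extended Riemann hypothesis, with applications. Preprint, arXiv:2612.28560.

\bibitem{Maynard} {\sc Maynard, J.} On the Brun--Titchmarsh theorem.
{\em Acta Arith. 157} (2013), 249--296.

\bibitem{MV} {\sc Montgomery, H.~L., and Vaughan, R.~C.} The large sieve.
{\em Mathematika 20} (1973), 119--134.

\bibitem{Motohashi} {\sc Motohashi, Y.} On some improvements of the
Brun--Titchmarsh theorem. {\em J. Math. Soc. Japan 26} (1974), 306--323.

\bibitem{OpenAI} {\sc OpenAI.} The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$. Preprint, 2026, github.com/openai/math.

\bibitem{XZ1} {\sc Xi, P., and Zheng, J.} On the Brun--Titchmarsh theorem. I.
Preprint, arXiv:2404.01003.

\bibitem{XZ2} {\sc Xi, P., and Zheng, J.} On the Brun--Titchmarsh theorem. II.
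Preprint.
\end{thebibliography}
\end{document}
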